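# A short proof that odd-order Cayley graphs with cyclic commutator subgroup of order $p^\mu q^\nu$ are hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. W. Morris proved that a connected Cayley graph on a nontrivial finite group of odd order is hamiltonian whenever the commutator subgroup is cyclic and its order has at most two prime divisors. We give a short proof that relies on no earlier hamiltonicity theorem.

## 1 Introduction

A long-standing conjecture predicts that all connected Cayley graphs with at least three vertices are hamiltonian (see the surveys [2, 16], and [10] for recent work). Much of the progress concerns groups with a small commutator subgroup. The basic result in this direction comes from the work of Marušič [12], Durnberger [3, 4], and Keating and Witte [8]:

**Theorem 1.1.** *Connected Cayley graphs on a finite group $G$ of order at least $3$ are hamiltonian whenever $[G,G]$ is a cyclic $p$-group.*

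For groups of odd order, Morris was able to allow a second prime. The purpose of this paper is to give a simpler proof of that result.

**Theorem 1.2** (Morris [13]). *Let $G$ be a nontrivial finite group of odd order. Assume $[G,G]$ is cyclic of order $p^\mu q^\nu$, where $p,q$ are prime and $\mu,\nu\ge0$. Then every connected Cayley graph on $G$ has a hamiltonian cycle.*

The original proof has nine main cases. It depends on Theorem 1.1 and its proof, on Alspach's lifting theorem [1], and on results for $p$-groups [15], nilpotent groups [6], and groups of order $27p$ [5]. Ours has four main cases and uses none of these results. The savings come from three observations.

- Voltage is additive on flows. Our main family of hamiltonian cycles has the form $W+\bar aW-R$, where $W$ is a simpler cycle and $R$ is fixed, so its voltages can be read off from $W$.
- If some generator is redundant modulo $[G,G]$, then using it exactly twice, in the same direction, takes care of one prime. If no generator is redundant and there are at least three, then one construction handles both primes.
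- In the exceptional case, where $G/[G,G]\cong\mathbb Z_3\times\mathbb Z_3$, the relevant quotients are line graphs of cubic graphs.

**Remark 1.3.** The overall strategy of comparing the voltages of several cycles is due to Marušič [12], and is also that of [13]. Cycles of the kind in Lemma 3.4 appear in [4], [8] and [13, §3]. Treating hamiltonian cycles as flows follows [11, 14], where $K_3\square K_3$ is likewise an exception. The passage to line graphs is that of Harary and Nash-Williams [7]. Other borrowings are noted where they occur.

Section 2 sets up voltages, Section 3 constructs cycles, and Section 4 makes two reductions. Section 5 proves Theorem 1.2, apart from the exceptional case, which is in Section 6.

## 2 Preliminaries

### 2.1 Assumptions, definitions, and notation

**Assumption 2.1.** Throughout, $G$ is as in Theorem 1.2, $S$ generates $G$, and $N=[G,G]$. The letter $r$ denotes a prime divisor of $|N|$. When $N$ is nontrivial, its prime divisors are $p$ and $q$, with $p=q$ if there is only one.

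Since $N$ is cyclic, all of its subgroups are normal in $G$, and $N\ne G$.

**Definition 2.2.** For $M\trianglelefteq G$, the multigraph $\operatorname{Cay}(G/M;S)$ has vertex set $G/M$ and one *$s$-edge* from $x$ to $xs$ for each $x\in G/M$ and $s\in S$. Traversed backward, this edge has label $s^{-1}$. We freely replace generators by their inverses, since this does not change the graph.

**Notation 2.3.**

- $\bar G=G/N$, $\bar g=gN$, and $X=\operatorname{Cay}(\bar G;S)$.
- $[x](s_1,\dots,s_n)$ is the walk from $x$ with the given labels. We omit $[x]$ when $x=1$. Exponents indicate repetition, and $s^{-k}$ means $k$ steps labelled $s^{-1}$.
- $[s,t]=sts^{-1}t^{-1}$.
- We write $N$ additively, except inside products with other elements of $G$. For $v\in N$, we write $v\equiv0\pmod r$ when $v\in rN$. So $v$ generates $N$ exactly when it is nonzero modulo each $r$.
- $\chi\colon\bar G\to(\mathbb Z/|N|\mathbb Z)^\times$ is defined by $gvg^{-1}=\chi(g)v$ for $v\in N$.

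### 2.2 Factor Group Lemma and Marušič's Method

**Definition 2.4.** Let $M\le N$. The *voltage* of a closed walk $C=[g](s_1,\dots,s_n)$ in $\operatorname{Cay}(G/M;S)$ is $\Pi C=g\,s_1\cdots s_n\,g^{-1}\in M$.

Choose a representative $\tau(x)$ of each coset $x$, and give the edge $[x](s)$ the *weight* $\tau(x)\,s\,\tau(xs)^{-1}\in M$. Then $\Pi C$ is the sum of the weights along $C$. So we may regard a closed walk as a *flow*, that is, as the formal sum of its oriented edges, where reversing an edge changes its sign. For sums and left translates of flows, we have
$$\Pi(C+C')=\Pi C+\Pi C',\qquad \Pi(gC)=\chi(g)\,\Pi C .$$
For example, the *square* $[g](s,t,s^{-1},t^{-1})$ in $X$ has voltage $\chi(g)[s,t]$. Note also that $[s,t^{-1}]=-\chi(t)^{-1}[s,t]$.

**Lemma 2.5** (Factor Group Lemma [16, §2.2]). *If $M\le N$ and the voltage of some hamiltonian cycle in $\operatorname{Cay}(G/M;S)$ generates $M$, then $\operatorname{Cay}(G;S)$ is hamiltonian.*

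*Proof.* Repeat the labels of the cycle $|M|$ times. ∎

**Lemma 2.6.** *For all $g,h\in G$, the sum $\chi(g)+\chi(h)$ is a unit modulo $|N|$.*

*Proof.* Modulo $r$, the order of $\chi(g^{-1}h)$ is odd, but the order of $-1$ is $2$. ∎

**Lemma 2.7** (cf. [12] and [13, §2.2]). *Let $M\le N$ and $v,\delta,\delta'\in M$.*

1. *If $\delta$ generates $M$ and $\delta'=\chi(g)\delta$ for some $g$, then one of $v$, $v+\delta$, $v+\delta+\delta'$ generates $M$.*
2. *One of $v$, $v+\delta$, $v+\delta'$, $v+\delta+\delta'$ generates $N$, provided that either*
   - (a) *$\delta$ generates $N$ and $\delta'=\pm\chi(g)\delta$ for some $g$, or*
   - (b) *$\delta\not\equiv0\pmod p$, $\ \delta'\equiv0\pmod p$, and $\delta'\not\equiv0\pmod q$.*

*Proof.* (1) By Lemma 2.6, the difference of any two of the three elements generates $M$. So each maximal subgroup of $M$ contains at most one of them, and $M$ has at most two maximal subgroups.

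(2) In (a), apply (1), using the triple $v+\delta'$, $v$, $v+\delta$ if the sign is negative. In (b), add $\delta$ if necessary to become nonzero modulo $p$. Then add $\delta'$ if necessary to become nonzero modulo $q$. ∎

### 2.3 Group theoretic preliminaries

The elements $[s,t]$ with $s,t\in S$ generate a normal subgroup with abelian quotient, so they generate $N$. Hence, for each $r$, the set $S$ contains an *$r$-pair*: two elements $s,t$ with $[s,t]\not\equiv0\pmod r$.

**Lemma 2.8.** *We have $\sum_{g\in\bar G}\chi(g)\equiv0\pmod{|N|}$.*

*Proof.* The translates of a square in $X$ add up to the zero flow. So the sum annihilates every $[s,t]$. ∎

**Definition 2.9.** A generator $c\in S$ is *redundant* if $S\setminus\{c\}$ generates $\bar G$. A closed walk is *$c$-parallel* if it has exactly two $c$-edges and traverses them in the same direction.

**Lemma 2.10.** *Suppose $c$ is redundant, $G_0=\langle S\setminus\{c\}\rangle$, and $G_0\cap N\subseteq rN$. Then, modulo $r$,*

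1. *every flow in $X$ without $c$-edges has voltage zero, and*
2. *every $c$-parallel closed walk in $X$ has nonzero voltage.*

*Proof.* Choose the coset representatives in $G_0$, and write $c=\kappa g_0$ with $\kappa\in N$ and $g_0\in G_0$. Then $G=\langle\kappa\rangle G_0$, so $N=\langle\kappa\rangle+(G_0\cap N)$, and therefore $\kappa\not\equiv0\pmod r$. Modulo $r$, the edge $[x](c)$ has weight $\chi(x)\kappa$, and all edges with other labels have weight zero. So a $c$-parallel walk has voltage $\pm(\chi(x)+\chi(y))\kappa$ modulo $r$, and Lemma 2.6 applies. ∎

## 3 Hamiltonian cycles in abelian quotients

In this section, $A$ is a quotient of $\bar G$. Given $a\in S$, a *row* is a coset of $\langle a\rangle$ in $A$, and a *run* of length $k$ is a subpath of the form $[x](a^{\pm k})$. The first construction is standard.

**Lemma 3.1** (Stacking). *Assume:*

- *$C$ is an oriented cycle in $\operatorname{Cay}(A;S)$ whose vertex set is a subgroup $B$,*
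- *$(t_1,\dots,t_{m-1})$ is a hamiltonian path in $\operatorname{Cay}(A/B;S)$, and $g_i=t_1\cdots t_i$ for $0\le i<m$,*
- *$e_1,\dots,e_{m-1}$ are edges of $C$, with $e_i\ne e_{i+1}$.*

*Call $(-1)^ig_iC$ the $i$th layer. Let $Q_i$ be the square made of $g_{i-1}e_i$, $g_ie_i$ and two edges labelled $t_i^{\pm1}$, oriented so as to cancel these edges of layers $i-1$ and $i$. Then the sum of the layers and the squares $Q_i$ is a hamiltonian cycle in $\operatorname{Cay}(A;S)$.*

*Proof.* Suppose layers $0,\dots,i-1$ have been merged into one cycle. That cycle still contains $g_{i-1}e_i$, because $e_i\ne e_{i-1}$. Adding $Q_i$ replaces this edge by a detour through all of layer $i$. ∎

**Corollary 3.2.** *If $a\in S$ has order $n>1$ in $A$, then $\operatorname{Cay}(A;S)$ has a hamiltonian cycle containing a run of length $n-1\ge2$.*

*Proof.* Stack the cycle $(a^n)$. The required hamiltonian path exists by induction on $|A|$. ∎

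**Corollary 3.3.** *Suppose $a,c\in S$ are distinct and are nontrivial in $A$, and $S\setminus\{c\}$ generates $A$. Let $n$ be the order of $a$ in $A$. Then $\operatorname{Cay}(A;S)$ has a $c$-parallel hamiltonian cycle containing a run of length*

- *$n-k-1$, if $A=\langle a\rangle$ and $c^{\pm1}=a^k$ in $A$, with $0<k<n/2$;*
- *$n-2$, if $A\ne\langle a\rangle$.*

*In particular, the cycle contains an $a$-edge.*

*Proof.* In the first situation, use $(c^{\pm1},a^{-(k-1)},c^{\pm1},a^{n-k-1})$.

In the second, we stack $(a^n)$ along a hamiltonian path that avoids $c$. More than half of the layers have even index, so translation by $c$ carries some even layer to an even layer. If $c\in\langle a\rangle$, take both to be layer $0$. Otherwise they are distinct. Choose edges $f=[x](a)$ and $f'=[xc](a)$ in these layers.

Since $n\ge3$, we can choose $e_1$ so that $Q_1$ cancels neither $f$ nor $f'$. For $i\ge2$, the two layers joined by $Q_i$ contain at most one of $f,f'$. So we can choose $e_i$ among the two edges adjacent to $e_{i-1}$, again cancelling neither. Layer $1$ then retains a run of length $n-2$.

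The stacked cycle traverses both $f$ and $f'$ forward. Replace them with $[x](c)$ and $[xa](c)$, reversing the segment from $xa$ to $xc$. ∎

The rest of this section takes place in $X$, so $A=\bar G$.

**Lemma 3.4** (Doubling). *Assume:*

- *$a\in S$, $n=|\bar a|\ge3$, and $d=|\bar G:\langle\bar a\rangle|\ge3$,*
- *$(s_1,\dots,s_d)$ is a hamiltonian cycle in $\operatorname{Cay}(\bar G/\langle\bar a\rangle;S)$,*
- *$W=(a^{\sigma_1},s_1,\dots,a^{\sigma_d},s_d)$ is closed in $X$, with $0<\sigma_i<n$,*
- *$R$ is the sum of all the $a$-edges of $X$, directed forward.*

*Then $H=W+\bar aW-R$ is a hamiltonian cycle in $X$, and*
$$\Pi H=(1+\chi(a))\,\Pi W-\Pi R .$$
*In the $i$th row visited by $W$, the cycle $H$ has a run of length $n-1-\sigma_i$.*

*Proof.* Suppose $W$ enters its $i$th row at $x$ and leaves at $y=x\bar a^{\sigma_i}$. Then $\bar aW$ enters at $x\bar a$ and leaves at $y\bar a$. Within this row, $H$ consists of the two paths
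$$[x\bar a](a^{\sigma_i-1})\qquad\text{and}\qquad[x](a^{-(n-1-\sigma_i)}).$$
They end at $y$ and $y\bar a$, respectively, and they partition the row.

Thus $H$ consists of two strands, and at every row the strand arriving along $W$ departs along $\bar aW$, and vice versa. Since $d$ is odd, the two strands form a single cycle. The formula for $\Pi H$ follows from additivity. ∎

**Remark 3.5.** The condition that $W$ be closed only prescribes $\sum\sigma_i$ modulo $n$. A *slide* replaces $(\sigma_1,\sigma_2)$ with $(\sigma_1+1,\sigma_2-1)$. It is allowed when both new values lie strictly between $0$ and $n$. It adds the square $[\bar a^{\sigma_1}](a,s_1,a^{-1},s_1^{-1})$ to $W$, so it changes $\Pi H$ by
$$(1+\chi(a))\,\chi(a)^{\sigma_1}\,[a,s_1].$$

**Lemma 3.6** (cf. [13, §5]). *Suppose $a,b\in S$ and $\bar b=\bar a^k$, with $2\le k<n/2$, where $n=|\bar a|$.*

1. *In any hamiltonian cycle of $X$, a run $[x](a^{k+1})$, traversed in either direction, can be replaced by $[x](b,a^{-(k-1)},b)$. Also, $k+1\le n-2$.*
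2. *If $\{a,b\}$ is an $r$-pair, then this replacement changes the voltage modulo $r$.*

*Proof.* The two paths have the same vertices and the same ends. The inequality holds because $k\le(n-1)/2$ and $n\ge5$.

The difference of the two paths is $C+\bar aC$, where $C=[x](b,a^{-k})$. Its voltage is $(1+\chi(a))\chi(x)\gamma$, where $\gamma=ba^{-k}\in N$. If $\gamma\equiv0\pmod r$, then $a$ and $b$ commute modulo $rN$. ∎

## 4 Generators that are trivial or equal in $\bar G$

In this section, we assume that $S$ is a minimal generating set of $G$, and that Theorem 1.2 holds for all smaller groups.

**Lemma 4.1** (cf. [9, Lem. 2.27]). *If $S$ contains an element $s$ of $N$, then $\operatorname{Cay}(G;S)$ is hamiltonian.*

*Proof.* Let $K=\langle s\rangle$. By induction, $\operatorname{Cay}(G/K;S)$ has a hamiltonian cycle $(s_1,\dots,s_m)$. Let $\pi$ be its voltage, $M=\langle\pi\rangle$, and $j=|K:M|$. The product of the labels of the walk
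$$(s^{j-1},s_1,s^{j-1},s_2,\dots,s^{j-1},s_m)$$
is $\pi+(j-1)\sum_{g\in G/K}\chi(g)s$. This equals $\pi$, by Lemma 2.8. So the walk is closed in $\operatorname{Cay}(G/M;S)$.

Its subpaths $(s^{j-1})$ traverse the cosets of $K/M$ in turn, so it is a hamiltonian cycle. Its voltage generates $M$, so Lemma 2.5 applies. ∎

**Lemma 4.2** (cf. [13, §4]). *If $a,c\in S$ are distinct and $\bar c=\bar a^{\pm1}\ne1$, then $\operatorname{Cay}(G;S)$ is hamiltonian.*

*Proof.* We may assume $\bar c=\bar a$. Let $\gamma=ca^{-1}$ and $M=\langle\gamma\rangle$, which is nontrivial. It suffices to find a hamiltonian cycle in $\operatorname{Cay}(G/M;S)$ that traverses two $a$-edges in the same direction. Indeed, replacing these one at a time with the parallel $c$-edges changes the voltage by conjugate generators of $M$, so Lemmas 2.7(1) and 2.5 apply.

If $M=N$, Corollary 3.2 provides such a cycle. So assume $M\subseteq pN$, and let $G_1=\langle S\setminus\{a,c\}\rangle$.

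We claim that $G_1M\ne G$. Otherwise $N=(G_1\cap N)+M$, and $a=\gamma^ig$ and $c=\gamma^{i+1}g$ for some $g\in G_1$. Choose $j\in\{i,i+1\}$ not divisible by $q$. Then $(G_1\cap N)+\langle j\gamma\rangle$ lies in neither $pN$ nor $qN$, so it equals $N$. Thus $G_1$ and one of $a,c$ generate $G$, contradicting minimality.

By induction, $\operatorname{Cay}(G/M;S\setminus\{c\})$ has a hamiltonian cycle. There are at least three cosets of $G_1M$, and only $a$-edges pass between them. So the cycle has at least three $a$-edges, and two of them have the same direction. ∎

## 5 Proof of Theorem 1.2

We argue by induction on $|G|$. In every case but the last, we find a hamiltonian cycle in $X$ whose voltage generates $N$, so that Lemma 2.5 applies.

**Assumption 5.1.** We may assume:

1. $S$ is minimal.
2. $N$ is nontrivial (Corollary 3.2).
3. $\bar s\ne1$ and $\bar s\ne\bar t^{\pm1}$ for distinct $s,t\in S$ (Lemmas 4.1 and 4.2).

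By (3), if $a,b\in S$ are distinct and $\bar b\in\langle\bar a\rangle$, then Lemma 3.6 applies, after inverting $b$ if necessary.

**Remark 5.2.** Since $G$ is nonabelian, $\#S\ge2$. So the following cases cover all possibilities.

- Some generator is redundant (Case 5.3).
- No generator is redundant, and
  - $\#S\ge3$ (Case 5.4),
  - $\#S=2$ and some generator has order at least $5$ in $\bar G$ (Case 5.5), or
  - $\#S=2$ and both generators have order $3$ in $\bar G$ (Case 5.6).

**Case 5.3.** *Assume some $c\in S$ is redundant.*

*Proof.* Let $G_0=\langle S\setminus\{c\}\rangle$. Minimality gives $G_0\cap N\ne N$, so we may assume $G_0\cap N\subseteq qN$. If also $G_0\cap N\subseteq pN$, then Corollary 3.3 and Lemma 2.10(2) finish the proof.

Otherwise $G_0$ maps onto the nonabelian group $G/pN$, so $S\setminus\{c\}$ contains a $p$-pair $\{a,b\}$. Name its elements so that $n=|\bar a|\ge|\bar b|$. It suffices to find two hamiltonian cycles in $X$ whose voltages are both nonzero modulo $q$ and are distinct modulo $p$.

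**Subcase i.** *Assume $\bar b\in\langle\bar a\rangle$.* We may write $\bar b=\bar a^\ell$ with $2\le\ell<n/2$. The $c$-parallel cycle of Corollary 3.3 has a run of length $n-2$ or $n-k-1$. In the latter event, $k\ne\ell$ by Assumption 5.1(3), so $k+\ell\le n-2$. Either way, the run has length at least $\ell+1$.

So Lemma 3.6 gives a second $c$-parallel cycle, with a different voltage modulo $p$. Both voltages are nonzero modulo $q$, by Lemma 2.10(2).

**Subcase ii.** *Assume $\bar b\notin\langle\bar a\rangle$.* Choose a hamiltonian cycle $(s_1,\dots,s_d)$ in $\operatorname{Cay}(\bar G/\langle\bar a\rangle;S)$, with $s_1=b^{\pm1}$, that

- is $c$-parallel, if $\bar c\notin\langle\bar a\rangle$ (Corollary 3.3, with $b$ in the role of $a$);
- has no $c$-edges, if $\bar c\in\langle\bar a\rangle$ (Corollary 3.2).

We now choose the $\sigma_i$ of Lemma 3.4 so that a slide is allowed.

- If $n\ge5$, put $\sigma_i=1$ for $i\ge3$. Then $\sigma_1$ determines $\sigma_2$, and only four residues of $\sigma_1$ have to be avoided.
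- If $n=3$, put $(\sigma_1,\sigma_2)=(1,2)$. When $d\ge5$, the remaining $\sigma_i\in\{1,2\}$ can be given any sum modulo $3$. When $d=3$, we have $\bar G=\langle\bar a\rangle\times\langle\bar b\rangle\cong\mathbb Z_3\times\mathbb Z_3$. Assumption 5.1(3) then gives $\bar c\notin\langle\bar a\rangle$, so $s_2=s_3=c^{\pm1}$. It also gives $\bar s_1\bar s_2\bar s_3\ne1$, so the required value of $\sigma_3$ is nonzero modulo $3$.

Let $H$ and $H'$ be the doubled cycles before and after the slide. By Remark 3.5, their voltages differ modulo $p$.

If $\bar c\notin\langle\bar a\rangle$, then $W$ is $c$-parallel and $R$ has no $c$-edges. By Lemmas 3.4 and 2.10,
$$\Pi H\equiv(1+\chi(a))\,\Pi W\not\equiv0\pmod q,$$
and the same holds for $H'$.

If $\bar c\in\langle\bar a\rangle$, then $n\ge5$ and $\sigma_3=1$. So $H$ and $H'$ share a run of length $n-2$ in the third row. Make the same replacement in both, using Lemma 3.6(1) with $c$ in the role of $b$. This makes both cycles $c$-parallel, and it preserves the difference of their voltages. ∎

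**Case 5.4.** *Assume $\#S\ge3$ and no generator is redundant.*

*Proof.* Choose a $p$-pair $\{a,b\}$, a $q$-pair $\{a',b'\}$, and $c\in S$ as follows.

- (a) If some $[a,b]$ generates $N$, let $(a',b')=(a,b)$, and let $c$ be any third generator.
- (b) Otherwise, the two pairs share at most one element, and $[a',b']\equiv0\pmod p$. Name them so that a shared element is $b=b'$, and let $c=a'$.

In either situation, $a\ne c$ and $b,b'\notin\{a,c\}$. Let $B=\langle\bar a,\bar c\rangle$. Form a cycle $C$ on $B$ by stacking the cycle $(c^{|\bar c|})$ along a path of $a$-edges. There are at least three layers, since $a$ is not redundant. So $C$ has at least nine edges.

Each square used in $C$ contributes a pair of $a$-edges $[x](a)$ and $[x\bar c](a)$, which $C$ traverses in opposite directions. Let $E$ be the pair from the first square. In situation (a), let $E'$ be the pair from the second square. In situation (b), let $E'$ consist of a $c$-edge of $C$ from layer $0$ and one from layer $1$. These two are also traversed in opposite directions.

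Now take a hamiltonian path $(t_1,\dots,t_{m-1})$ in $\operatorname{Cay}(\bar G/B;S)$. It must visit all cosets of $\langle\bar s: s\in S\setminus\{b\}\rangle$, and there are at least three. So it has at least two $b$-edges, and likewise at least two $b'$-edges. Choose $i\ne j$ with $t_i=b^{\pm1}$ and $t_j=(b')^{\pm1}$.

Stack $C$ along this path, with $e_i\in E$, with $e_j\in E'$, and with the other $e_k$ fixed outside $E\cup E'$. The four choices of $(e_i,e_j)$ give hamiltonian cycles with voltages $v$, $v+\delta$, $v+\delta'$, $v+\delta+\delta'$. Here $\delta$ is the difference between the voltages of the two possible squares $Q_i$, and $\delta'$ is the corresponding difference for $Q_j$. The two squares have opposite orientations, so
$$\delta=\pm\chi(g)(1+\chi(c))\,[a,b]\quad\text{for some }g.$$

In situation (a), $\delta'$ has the same form, so Lemma 2.7(2a) applies. In situation (b), $\delta'=\pm(\chi(g')+\chi(h'))[a',b']$ for some $g',h'$, so Lemma 2.7(2b) applies. ∎

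**Case 5.5.** *Assume $S=\{a,b\}$, neither generator is redundant, and $|\bar a|\ge5$.*

*Proof.* Apply Lemma 3.4 to the cycle $(b^d)$. Let $\sigma_i=1$ for $i\notin\{2,d\}$, and choose $\sigma_2\in\{3,4\}$ so that the required value of $\sigma_d$ is nonzero modulo $|\bar a|$. Two successive slides are then allowed. They change the voltage by
$$\delta=(1+\chi(a))\chi(a)[a,b]$$
and then by $\chi(a)\delta$. Since $[a,b]$ generates $N$, Lemma 2.7(1) applies. ∎

**Case 5.6.** *Assume $S=\{a,b\}$ and $\bar G=\langle\bar a\rangle\times\langle\bar b\rangle\cong\mathbb Z_3\times\mathbb Z_3$.*

This case occupies the next section.

## 6 Proof of Case 5.6

Put $\alpha=\chi(a)$ and $\beta=\chi(b)$, and consider the elements $u=a^3$, $w=b^3$ and $\gamma=[a,b]$ of $N$. Then $\gamma$ generates $N$, and
$$\alpha^3=\beta^3=1,\qquad(\alpha-1)u=(\beta-1)w=0.$$
Adding the translates of the square $(a,b,a^{-1},b^{-1})$ by $\langle\bar a\rangle$, or by $\langle\bar b\rangle$, gives
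$$(1+\alpha+\alpha^2)\gamma=(1-\beta)u,\qquad(1+\beta+\beta^2)\gamma=(\alpha-1)w.\tag{$*$}$$

**Lemma 6.1.** *After projecting to the Sylow $r$-subgroup $N_r$ of $N$, one of the following holds:*

1. *one of $u,w$ generates $N_r$, and the other is $0$ unless $r=3$;*
2. *$u=w=0$ and $|N_r|=3$;*
3. *$u=w=0$, $r>3$, and $\beta=\alpha^{\pm1}$.*

*Proof.* Suppose $r>3$. The units modulo $|N_r|$ form a cyclic group, and a nontrivial cube root of $1$ in this group is not congruent to $1$ modulo $r$. If $\alpha=1$, then $(*)$ says $3\gamma=(1-\beta)u$. So $u$ is a generator and $1-\beta$ is a unit, whence $w=0$. The case $\beta=1$ is symmetric. If $\alpha,\beta\ne1$, then $\alpha-1$ and $\beta-1$ are units, and (3) holds.

Suppose $r=3$. Then $\alpha\equiv\beta\equiv1\pmod3$, so $1+\alpha+\alpha^2\equiv3\pmod9$. If (1) fails, then $u,w\in3N_3$, and $(*)$ gives $3\gamma\in9N_3$. So $3N_3=0$, and (2) holds. ∎

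We say that $r$ has *type* 1, 2 or 3 accordingly.

Let $M$ be a subgroup of $N$ that contains $u$ and $w$. The left cosets of $\langle a\rangle$ and $\langle b\rangle$ in $G/M$ span triangles. Define a cubic bipartite graph $Y$ whose vertices are these triangles, where each $g\in G/M$ is an edge joining $g\langle a\rangle$ to $g\langle b\rangle$.

Then $\operatorname{Cay}(G/M;S)$ is the line graph of $Y$. A cycle $Z$ in $Y$ yields a cycle in the Cayley graph, also called $Z$, that has one edge in each triangle on $Z$.

**Lemma 6.2** (cf. [7]).

1. *If every edge of $Y$ has an end on $Z$, then $Z$ extends to a hamiltonian cycle of $\operatorname{Cay}(G/M;S)$, whose voltage is congruent to $\Pi Z$ modulo $\langle u,w\rangle$.*
2. *If $Z$ is a hamiltonian cycle of $Y$, then the extension involves at least three independent binary choices. Each changes the voltage by a conjugate of $\pm u\pm w$, and by a conjugate of $u-w$ if all labels of $Z$ are $a$ or $b$.*

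*Proof.* An element $g$ missed by $Z$ is the third vertex of a triangle on $Z$. Insert $g$ by replacing the step $s$ of $Z$ in that triangle with $(s^{-2})$. This changes the voltage by $-\chi(g)s^3$. Different elements use different triangles, so the insertions do not interfere.

If $Z$ is hamiltonian in $Y$, then it misses $|G/M|/3\ge3$ elements. Each can be inserted in either of its two triangles. ∎

**Case I.** *Assume no prime has type 3.*

*Proof.* Let $M$ be the product of the subgroups $N_r$ of type 1. After replacing $b$ with $b^{-1}$ if necessary, $u-w$ generates $M$. (Only the prime $3$ can force this replacement.)

If $M=N$, then $(a,b)^3$ is a hamiltonian cycle of $Y=K_{3,3}$. So Lemmas 6.2(2), 2.7(1) and 2.5 apply.

Otherwise, the prime $3$ has type 2. Then $G/M$ has order $27$, and $\gamma$ is central of order $3$ in it. Its elements are $\gamma^zb^ya^x$ with $x,y,z\in\mathbb F_3$. Right multiplication by $a$ adds $1$ to $x$, and right multiplication by $b$ adds $(1,x)$ to $(y,z)$.

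So $Y$ is the incidence graph of the nine points $(y,z)$ and the nine nonvertical lines of $\mathbb F_3^2$. Consider the cyclic sequence of points
$$00,\ 11,\ 20,\ 12,\ 21,\ 01,\ 22,\ 02,\ 10.$$
Consecutive points are joined by the nine distinct lines
$$z=\ y,\ \ 2y+2,\ \ y+1,\ \ 2y,\ \ 1,\ \ 2y+1,\ \ 2,\ \ y+2,\ \ 0.$$
Hence $Y$ is hamiltonian.

Now $M$ is trivial or is a $q$-group with $q>3$, and each of $\pm u\pm w$ generates it. By Lemma 6.2(2), some hamiltonian cycle has a voltage that generates $M$, so Lemma 2.5 applies. ∎

**Case II.** *Assume $p$ has type 3.*

*Proof.* After replacing $b$ with $b^{-1}$ if necessary, $t=ab$ centralizes $N_p$. As in [13, §6], we pass to $G/M$, where $M$ is the complement of $N_p$ in $N$. Note that $u,w\in M$.

In $G/M$, the subgroup $\langle t\rangle N_p$ is abelian and normal of order $m=3|N_p|$, so it is cyclic. Thus $\langle t\rangle$ is normal. The quotient by $\langle t\rangle$ is generated by $a$, so $\langle t\rangle$ contains $N_p$. Hence $t$ has order $m$, and $\langle t\rangle$ has index $3$.

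The vertices of $Y$ are therefore $P_i=t^i\langle a\rangle$ and $L_i=t^i\langle b\rangle$, for $i\in\mathbb Z_m$. The cycle $Z=(a,b)^m$ is the hamiltonian cycle
$$L_0,P_0,L_1,P_1,\dots,L_{m-1},P_{m-1}$$
of $Y$. If $M$ is trivial, Lemma 6.2 finishes the proof. So assume $M=N_q$. By Lemma 2.5, we need a hamiltonian cycle in $\operatorname{Cay}(G/M;S)$ whose voltage is nonzero modulo $q$.

**Subcase i.** *Assume $u\not\equiv w\pmod q$.* Lemma 6.2(2) gives two voltages that are distinct modulo $q$.

**Subcase ii.** *Assume $u\equiv w\not\equiv0\pmod q$.* Then $q=3$, by Lemma 6.1. The commutator subgroup of $G/3N$ is central of order $3$, so $(gh)^3=g^3h^3$ in that group. Making every insertion in an $a$-triangle gives the hamiltonian cycle $(a^{-2},b)^m$. Its voltage is congruent modulo $3$ to
$$\tfrac m3(-2u+w)\equiv-|N_p|\,u\not\equiv0 .$$

**Subcase iii.** *Assume $u\equiv w\equiv0\pmod q$.* By Lemma 6.2(1), it suffices to find a cycle that meets every edge of $Y$ and has nonzero voltage modulo $q$. So we may assume $\Pi Z\equiv0\pmod q$. Thus $a^3=b^3=t^m=1$ in $G/qM$.

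In $G/M$, write $ba=a^{-1}ta=t^j$. Then $j^3\equiv1\pmod m$, so we may take $1\le j\le m-2$. Also $2j\not\equiv-1\pmod m$, since cubing would give $m\mid9$.

Since $t^ib=t^{i+j}a^{-1}$, the neighbours of $L_i$ in $Y$ are $P_{i-1}$, $P_i$ and $P_{i+j}$. So $Y$ has the cycle
$$Z':\quad L_0,\ P_j,L_j,P_{j-1},\dots,P_1,L_1,\ P_{j+1},L_{j+2},\dots,P_{m-1}.$$
It omits only $P_0$ and $L_{j+1}$. These are not adjacent, because none of $j$, $j+1$, $2j+1$ is divisible by $m$. Hence $Z'$ meets every edge of $Y$. In the Cayley graph,
$$Z'=[b^{-1}]\bigl(b^{-1},a,(b^{-1},a^{-1})^{j-1},b,a^{-1},(b,a)^{m-j-2}\bigr).$$

We compute its voltage in $G/qM$, where $ba=\eta t^j$ for some $\eta\in M/qM$. Here $\eta$ is nontrivial. For otherwise $\langle t\rangle$ would be normal in $G/qM$, of order at most $m$ and index at most $3$, whereas $|G/qM|=3mq$.

Using $a^3=b^3=t^m=1$ and $(ba)^k=a^{-1}t^ka$, we obtain
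$$\Pi Z'=b^{-2}a\;t^{1-j}\;ba^{-2}\;t^{-j-2}\,ab=(ba)\,t^{1-j}\,(ba)\,t^{-j-1}=\eta\cdot t\eta t^{-1}.$$
Additively, this is $(1+\chi(t))\eta$, which is nonzero by Lemma 2.6. ∎

This completes Case 5.6, and with it the proof of Theorem 1.2.

## References

[1] B. Alspach, Lifting Hamilton cycles of quotient graphs, *Discrete Math.* 78 (1989), 25–36.

[2] S. J. Curran and J. A. Gallian, Hamiltonian cycles and paths in Cayley graphs and digraphs – a survey, *Discrete Math.* 156 (1996), 1–18.

[3] E. Durnberger, Connected Cayley graphs of semidirect products of cyclic groups of prime order by abelian groups are hamiltonian, *Discrete Math.* 46 (1983), 55–68.

[4] E. Durnberger, Every connected Cayley graph of a group with prime order commutator group has a Hamilton cycle, *Ann. Discrete Math.* 27 (1985), 75–80.

[5] E. Ghaderpour and D. W. Morris, Cayley graphs of order $27p$ are hamiltonian, *Int. J. Comb.* 2011, Article 206930.

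[6] E. Ghaderpour and D. W. Morris, Cayley graphs on nilpotent groups with cyclic commutator subgroup are hamiltonian, *Ars Math. Contemp.* 7 (2014), 55–72.

[7] F. Harary and C. St. J. A. Nash-Williams, On eulerian and hamiltonian graphs and line graphs, *Canad. Math. Bull.* 8 (1965), 701–709.

[8] K. Keating and D. Witte, On Hamilton cycles in Cayley graphs in groups with cyclic commutator subgroup, *Ann. Discrete Math.* 27 (1985), 89–102.

[9] K. Kutnar, D. Marušič, D. W. Morris, J. Morris and P. Šparl, Hamiltonian cycles in Cayley graphs whose order has few prime factors, *Ars Math. Contemp.* 5 (2012), 27–71.

[10] F. Lehner, F. Maghsoudi and B. Miraftab, Cayley graphs of order $pqrs$ are hamiltonian, arXiv:2607.14440.

[11] S. C. Locke and D. Witte, Flows in circulant graphs of odd order are sums of Hamilton cycles, *Discrete Math.* 78 (1989), 105–114.

[12] D. Marušič, Hamiltonian circuits in Cayley graphs, *Discrete Math.* 46 (1983), 49–54.

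[13] D. W. Morris, Odd-order Cayley graphs with commutator subgroup of order $pq$ are hamiltonian, *Ars Math. Contemp.* 8 (2015), 1–28; arXiv:1205.0087.

[14] D. W. Morris, J. Morris and D. P. Moulton, Flows that are sums of hamiltonian cycles in Cayley graphs on abelian groups, *Discrete Math.* 299 (2005), 208–268.

[15] D. Witte, Cayley digraphs of prime-power order are hamiltonian, *J. Combin. Theory Ser. B* 40 (1986), 107–112.

[16] D. Witte and J. A. Gallian, A survey: Hamiltonian cycles in Cayley graphs, *Discrete Math.* 51 (1984), 293–304.
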